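\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}\newcommand{\G}{\mathbf G_{\mathrm m}}
\newcommand{\R}{\mathrm R}\newcommand{\M}{\mathrm M}
\newcommand{\so}{\mathcal O}\newcommand{\sa}{\mathcal A}\newcommand{\sj}{\mathcal J}
\newcommand{\se}{\mathcal E}\newcommand{\sss}{\mathcal S}\newcommand{\sh}{\mathcal H}
\newcommand{\Prism}{\boldsymbol\Delta}
\newcommand{\Nis}{\mathrm{Nis}}\newcommand{\eet}{\text{\rm\'et}}
\newcommand{\syn}{\mathrm{syn}}\newcommand{\tr}{\mathrm{tr}}\newcommand{\crr}{\mathrm{cr}}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\CH}{\mathrm{CH}}\newcommand{\MGL}{\mathrm{MGL}}
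\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The optimal constant for syntomic cycle classes]{Syntomic and $p$-adic motivic cohomology of regular schemes: the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ertl and Nizio{\l} showed that, on a smooth scheme over a $p$-adic ring of integers, Bloch's cycle complex of weight $r$ agrees with the Fontaine--Messing syntomic-\'etale complex up to a power $p^N$ depending on the ramification. We show that the best exponent is $N=r+v_p(p^aa!)$, $a=\lfloor r/(p-1)\rfloor$, over every base field. We prove the comparison, with this exponent, for all regular flat schemes with a strict normal crossing divisor. The special fiber is arbitrary.
\end{abstract}
\maketitle
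\tableofcontents

\section{Introduction}
On a smooth variety over a field, Bloch's cycle complex $\Z/p^n(r)_{\M}$ has a description that does not mention cycles. In characteristic zero \cite{V} and in characteristic $p$ \cite{GL}, respectively,
$$\Z/p^n(r)_{\M}\simeq\tau_{\leq r}\R\varepsilon_*\mu_{p^n}^{\otimes r},\qquad \Z/p^n(r)_{\M}\simeq W_n\Omega^r_{\log}[-r],$$
where $\varepsilon$ maps the \'etale site to the Nisnevich site. Ertl and Nizio{\l} \cite{EN} found a counterpart in mixed characteristic, in terms of the syntomic complexes of Fontaine--Messing \cite{FM}. It requires a smooth special fiber, and it holds up to an unspecified power of $p$. We determine this power exactly and remove the condition on the special fiber.

Let $\so_K$ be a complete discrete valuation ring of characteristic $(0,p)$, with fraction field $K$ and perfect residue field $k$. For $r\geq0$ put
$$a=\Big\lfloor\frac r{p-1}\Big\rfloor,\qquad c_r=p^aa!,\qquad N=N(p,r)=v_p(p^rc_r).$$
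Thus $N=r$ for $r\leq p-2$, and $N\leq3r$ always. For a log-scheme $X$ over $\so_K$, write $i:X_0\to X$ for the special fiber and $j':X_{\tr}\to X$ for the locus of trivial log-structure. As in \cite{EN}, $\sss'_n(r)$ is the log-syntomic complex, that is, the fiber of $p^r-\varphi$ on filtered crystalline cohomology. The syntomic-\'etale complex $\se'_n(r)$ is obtained by gluing it to $\R j'_*\Z/p^n(r)'$ on $X_K$ along the period map $\alpha_r$. Here $\Z/p^n(r)'=c_r^{-1}\Z_p(r)/p^n$.

\begin{corollary}\label{cor}
Let $X$ be flat, separated and of finite type over $\so_K$, with a log-regular Zariski log-structure. Let $q\leq r$.
\begin{enumerate}
\item The cycle class map $H^q_{\M}(X_{\tr},\Z/p^n(r))\to H^q_{\eet}(X,\se'_n(r))$ is a $p^N$-isomorphism. For $X$ proper, the target is $H^q_{\eet}(X_0,\sss'_n(r))$.
\item Suppose that $X_{\tr}\subset X_K$, for example that $X$ is log-smooth over $\so_K$ with its canonical log-structure. Then the period map $\sh^q(\sss'_n(r))\to i^*\R^qj'_*\Z/p^n(r)'$ is a $p^N$-isomorphism.
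\end{enumerate}
\end{corollary}

This follows from our main theorem. Set $\se'_n(r)_{\Nis}=\tau_{\leq r}\R\varepsilon_*\se'_n(r)$, and similarly for $\sss'_n(r)$.

\begin{theorem}\label{main}
Let $X$ be regular, flat, separated and of finite type over $\so_K$. Give it the log-structure of a strict normal crossing divisor $D$, which may be empty or have vertical components.
\begin{enumerate}
\item There are natural maps
$$\cl^{\syn}_r:\R j'_*\Z/p^n(r)_{\M}\to\se'_n(r)_{\Nis},\qquad g_r:\se'_n(r)_{\Nis}\to\R j'_*\Z/p^n(r)_{\M}$$
whose composites, in both orders, are multiplication by $p^rc_r$. We have $\alpha_r\cl_r^{\syn}=p^r\cl_r^{\eet}$, where $\cl_r^{\eet}$ is the \'etale cycle class map with coefficients in $\Z/p^n(r)'$. In particular, $\cl_r^{\syn}$ and
$$i^*\cl^{\syn}_r:i^*\R j'_*\Z/p^n(r)_{\M}\to\sss'_n(r)_{\Nis}$$
are $p^N$-quasi-isomorphisms.
\item The exponent is optimal. Let $r\geq1$, $n\geq N$ and $D=\emptyset$. For every $K$ and $X=\G^r$, no morphism $\Z/p^n(r)_{\M}\to\se'_n(r)_{\Nis}$ is a $p^{N-1}$-quasi-isomorphism. For $K$ a sufficiently large finite extension of $\Q_p$ and $X=\Spec\so_K$, the map $i^*\cl_r^{\syn}$ is not one either.
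\end{enumerate}
\end{theorem}

The main theorem of \cite{EN} treats $X$ smooth with a relative normal crossing divisor. Its exponent depends on the ramification index of $K$, and is an unspecified multiple of $r$ if $K$ has enough roots of unity. It is inherited from Colmez--Nizio{\l} \cite{CN}, whose comparison theorem is sharpened by Corollary \ref{cor}(2). Smooth schemes and $r\leq p-2$ are due to Geisser \cite{Ge}. Without log-structure, Antieau--Mathew--Morrow--Nikolaus \cite[\S6]{AMMN} compared the Fontaine--Messing complexes with the prismatic ones, integrally for $r\leq p-2$ and up to isogeny in general. Bhatt--Mathew \cite{BM} computed the prismatic complexes of regular schemes, and Bouis \cite{Bo} related them to a motivic cohomology defined by trace methods. That theory agrees with Bloch's on smooth schemes \cite{BK}.

The proof has two independent parts. First, we compare $\sss'_n(r)$ with the prismatic complex $\Z/p^n(r)_{\syn}$ as quasisyntomic sheaves, using Fontaine's filtration of $A_{\crr}$ by the elements $t^j/c_j$ \cite[\S5]{Fo}. The field $K$ plays no role here. Log-structures are handled by root stacks, in the spirit of the saturated descent of \cite{BLMP}. This gives the constant $p^rc_r$ and, with \cite{Ge,BM}, suffices for the schemes of \cite{EN}.

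Second, for arbitrary regular $X$ we prove
\begin{equation}\label{BL}
\Z/p^n(r)_{\M}\simeq\tau_{\leq r}\R\varepsilon_*\Z/p^n(r)_{\syn}.
\end{equation}
For semistable $X$ the \'etale form of this is Sato's conjecture \cite[1.4.1]{Sa}, which Zhong \cite{Zh} deduced from Gersten injectivity. The difficulty is to show that the left side vanishes above degree $r$. Gersten injectivity with finite coefficients can fail for ramified regular rings \cite{Fe}, so we argue differently. Using the integral Hopkins--Morel theorem of Bachmann--Hopkins \cite{BH}, we represent a class lying furthest above its weight by a cycle disjoint from the faces of a simplex. We then remove this cycle by linkage. The last step extends a moving theorem of Chen--Ding \cite[Theorem 3.1]{ChD}, who used it to prove that Chow groups of regular local rings vanish, assuming resolution of singularities. In place of resolution we use complete intersection models, constructed in the appendix.

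For singular log-regular $X$ we obtain only the degrees $q\leq r$. We do not know whether $\R j'_*\Z/p^n(r)_{\M}$ vanishes above degree $r$ in that case.

\subsubsection*{Notation and Conventions}
A $p^N$-isomorphism is a map whose kernel and cokernel are killed by $p^N$. A $p^N$-quasi-isomorphism is a map inducing $p^N$-isomorphisms on cohomology sheaves. Brackets $[C\to C']$ denote mapping fibers. A scheme is lci if its local rings are complete intersections. For $P$ over a local ring, $P_0$ is the closed fiber. A set of negative dimension is empty.

\section{Syntomic cohomology}
\subsection{Crystalline and prismatic syntomic complexes}
We work on the quasisyntomic site of $p$-torsion free quasiregular semiperfectoid rings $B$. Its sheaves can be evaluated, by descent, on the $p$-adic completion $\widehat V$ of a syntomic $W(k)$-scheme $V$. Let $\sa(B)=A_{\crr}(B)$, with Hodge filtration $\sj^{[r]}$. Let $\Prism\{r\}$ be twisted prismatic cohomology, with Nygaard filtration $\mathcal N^\bullet$. Put
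$$\sss'(r)=[\sj^{[r]}\xrightarrow{p^r-\varphi}\sa],\qquad\Z_p(r)=[\mathcal N^r\Prism\{r\}\xrightarrow{1-\varphi_r}\Prism\{r\}].$$
We use the following facts.
\begin{itemize}
\item[(S1)] $\sa$ and $\sa/\sj^{[r]}$ are $p$-complete and $p$-torsion free, and $\R\Gamma(\widehat V,\sj^{[r]})/p^n$ is the filtered crystalline cohomology of $V$ modulo $p^n$ (\cite[\S3]{Bh}, \cite[\S6]{AMMN}). So $\sss'(r)/p^n$ computes $\sss'_n(r)$.
\item[(S2)] Reduction modulo $p$ gives multiplicative maps $\iota:\Prism_B\{r\}\to\Prism_{B/p}\{r\}=\sa(B)$, compatible with first Chern classes, with $\varphi\iota=p^r\iota\varphi_r$. They induce isogenies $\Prism\{r\}/\mathcal N^r\to\sa/\sj^{[r]}$ \cite[\S\S5.4, 5.5, 7.5, 7.6]{BL}. The source is $p$-torsion free, so $\iota^{-1}(\sj^{[r]})=\mathcal N^r$.
\item[(S3)] $1-\varphi_r$ is a surjection of sheaves, for all $r\geq0$ \cite[Theorem 14.1]{BS}.
\end{itemize}
Let $\sj^{<r>}=\{x\in\sj^{[r]}:\varphi x\in p^r\sa\}$, and let $\sss(r)$ be the kernel of $1-p^{-r}\varphi:\sj^{<r>}\to\sa$. The surjectivity of this map goes back to \cite{FM}; we include a proof.

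\begin{theorem}\label{sheaf}
The map $1-p^{-r}\varphi:\sj^{<r>}\to\sa$ is surjective. The map $\iota:\sh^0(\Z_p(r))\to\sss(r)$ is injective, and its cokernel is killed by $c_r$.
\end{theorem}
\begin{proof}
The claims are local, so let $B$ be an algebra over $\Z_p[\zeta_{p^\infty}]^\wedge$. Then $\Prism_B$ is a flat algebra over $\Lambda=\Z_p[[\mu]]$, where $\varphi(\mu)=(1+\mu)^p-1=\xi\mu$ and $\xi$ generates the ideal of the prism. The module $\Prism_B\{1\}$ has a generator $e$ with $\varphi_1(e)=e/\xi$ \cite[\S2.6]{BL}. So $u=\iota(e)$ is a unit, and $t=\mu u\in\sj^{[1]}$ satisfies $\varphi t=pt$.

By base change for prismatic cohomology, $\sa(B)=\Prism_B\widehat\otimes_\Lambda\Lambda_{\crr}$, where $\Lambda_{\crr}$ is the completed $\delta$-ring $\Lambda\{\xi/p\}^\wedge$. We have (cf.\ \cite[5.2.7]{Fo})
$$\Lambda_{\crr}=\widehat\bigoplus_{j\geq0}\Z_p\,\mu^j/c_j.$$
Indeed, adjoining $\xi/p$ amounts to adjoining $y=\mu^{p-1}/p$. As $\varphi(y)=\xi^{p-1}y$ is divisible by $p$, the $\delta$-ring generated by $y$ is spanned over $\Lambda$ by the divided powers of $y$ \cite[Lemma 2.35]{BS}.

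Let $F\subset\Lambda_{\crr}$ be the closed ideal spanned by the $\mu^j/c_j$ with $j>r$, and let $I=\Prism_B\widehat\otimes_\Lambda F$. The map $\Lambda/\mu^{r+1}\to\Lambda_{\crr}/F$ is injective, with cokernel killed by $c_r$. Tensoring with the flat algebra $\Prism_B$ and multiplying by $u^r$, we get
\begin{gather}
\iota^{-1}(I)=\mu^{r+1}\Prism_B\{r\},\qquad c_r\sa(B)\subset\iota(\Prism_B\{r\})+I,\label{lattice}\\
\sa(B)=I+\sum_{j=0}^r\frac{t^j}{c_j}\,\iota(\Prism_B\{r-j\}).\label{span}
\end{gather}
By (S1), $t^j/c_j\in\sj^{[j]}$ and $I\subset\sj^{[r]}$. Since $p\mid\xi$ in $\Lambda_{\crr}$, we have $\varphi(I)\subset p^{r+1}I$. So $1-p^{-r}\varphi$ is bijective on $I$. Also $\varphi_r(x\mu^{r+1}e^r)=\xi\varphi(x)\mu^{r+1}e^r$, and $x\mapsto\xi\varphi(x)$ is $(p,\mu)$-adically nilpotent. So $1-\varphi_r$ is bijective on $\mu^{r+1}\Prism_B\{r\}\subset\mathcal N^r$.

Let $b\in\Prism_B\{r-j\}$. By (S3), locally $b=(1-\varphi_{r-j})b'$ with $b'\in\mathcal N^{r-j}$. Then $(t^j/c_j)\iota(b')\in\sj^{<r>}$ is a preimage of $(t^j/c_j)\iota(b)$. With (\ref{span}), this proves surjectivity.

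An element of $\ker\iota$ lies in $\mu^{r+1}\Prism_B\{r\}$, so it is zero if it is fixed by $\varphi_r$. This proves injectivity.

Finally, let $x\in\sss(r)(B)$. By (\ref{lattice}), $c_rx=\iota(b)+z$ with $z\in I$. By (S2), $b\in\mathcal N^r$. Now $\iota((1-\varphi_r)b)=-(1-p^{-r}\varphi)z\in I$, so $(1-\varphi_r)b\in\mu^{r+1}\Prism_B\{r\}$. Changing $b$ by an element of this submodule, we may assume that $\varphi_rb=b$. Then $z\in I$ is fixed by $p^{-r}\varphi$, so $z=0$.
\end{proof}

Inside $\sa[1/p]$, let $\mathcal Z=c_r^{-1}\iota(\sh^0\Z_p(r))$. By the theorem it contains $\sss(r)$, and
$$\mathcal P(r)=[\sj^{<r>}+\mathcal Z\xrightarrow{1-p^{-r}\varphi}\sa]$$
is a resolution of $\mathcal Z\simeq\Z_p(r)$. Listing components in degrees $0$ and $1$, we have maps of complexes
\begin{equation}\label{gd}
\gamma=(c_r,p^rc_r):\mathcal P(r)\to\sss'(r),\qquad\delta=(p^r,1):\sss'(r)\to\mathcal P(r).
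\end{equation}
Both composites are $p^rc_r$. Under $\mathcal P(r)\simeq\Z_p(r)$, the map $\gamma$ is the one induced by $\iota$.

\subsection{Syntomic-\'etale cohomology}
Bhatt--Lurie \cite[\S8]{BL} glue $\Z_p(r)/p^n$ on $\widehat V$ to $\mu_{p^n}^{\otimes r}$ on $V[1/p]$ along an \'etale comparison map $\rho$. The result, $\Z/p^n(r)_{\syn}$, satisfies fppf descent. The period map is $\alpha_r=c_r^{-1}\rho\,\delta$, where $c_r^{-1}$ is the isomorphism $\mu_{p^n}^{\otimes r}\simeq\Z/p^n(r)'$.

This is the map used in \cite{FM,EN}. Both are the map $(p^r,1)$ to $[\sj^{<r>}\to\sa]\simeq\sss(r)$, followed by the derived image of a morphism of sheaves from $\sss(r)/p^n$ to the direct image of $\Z/p^n(r)'$. Sections of the latter are determined at geometric points of the generic fiber, and there both morphisms are the identity of $(\Z/p^n)t^r/c_r$.

Hence, for the trivial log-structure, $\R\Gamma(V,\se'_n(r))$ is the homotopy limit of
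$$\R\Gamma(V,\Z/p^n(r)_{\syn})\to\R\Gamma(\widehat V,\mathcal P(r))/p^n\xleftarrow{\ \delta\ }\R\Gamma(\widehat V,\sss'(r))/p^n.$$
If $\delta$ is replaced by the identity of $\mathcal P(r)$, the limit is $\R\Gamma(V,\Z/p^n(r)_{\syn})$. The triples $(p^rc_r,p^rc_r,\gamma)$ and $(1,1,\delta)$ are maps between these two diagrams. They give functorial maps
\begin{equation}\label{two}
\Z/p^n(r)_{\syn}\xrightarrow{\gamma}\se'_n(r)\xrightarrow{\delta}\Z/p^n(r)_{\syn},\qquad\gamma\delta=\delta\gamma=p^rc_r.
\end{equation}
On the generic fiber $\delta$ is an isomorphism.

\subsection{Log-structures}
Let $X$ and $D=D_1\cup\dots\cup D_h$ be as in Theorem \ref{main}, and let $T=\G^h$. On the $T$-torsor $Y^{(0)}\to X$ that trivializes the $\so(D_\nu)$, the divisors have canonical equations $s_\nu$. Let $Y^{(l)}=Y^{(0)}[s_\nu^{1/p^l}]$, with $T$ scaling the roots. If $t_\nu$ are local equations of the $D_\nu$, then $Y^{(l)}\subset X\times\G^h\times\A^h$ is given by $t_\nu=u_\nu x_\nu^{p^l}$. So it is regular and flat over $\so_K$. The quotient $[Y^{(l)}/T]$ is the $p^l$-th root stack, and over $X_{\tr}$ it equals $X_{\tr}$. For a complex $\mathcal F$ on regular flat schemes and $V$ \'etale over $X$, set
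$$\mathcal F^{\log}(V)=\colim_l\Tot\,\R\Gamma(Y^{(l)}_V\times T^\bullet,\mathcal F).$$
The transition maps raise to the $p$-th power on $T$. Our complexes lie in degrees $\geq0$, so $\colim$ and $\Tot$ commute.

\begin{proposition}\label{log}
The complex $\se'_n(r)^{\log}$ is the syntomic-\'etale complex of the log-scheme $(X,D)$.
\end{proposition}
\begin{proof}
The period map is functorial, so it suffices to identify the restrictions to the two fibers.

On generic fibers, the higher direct images of $\mu_{p^n}^{\otimes r}$ from the complement of $\{\prod x_\nu=0\}$ are generated by cup products of the classes of the $x_\nu$. These die in the colimit. So we get $\R j'_*\Z/p^n(r)'$.

Locally, the root stack is also covered by $X[t_\nu^{1/p^l}]$, and the nerve of this cover is finite over $X$. By syntomic descent, $i^*(\se'_n(r)^{\log})=\sss'_n(r)^{\log}$. It remains to show that the two Frobenius-equivariant maps
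$$\R\Gamma^{\log}_{\crr}(X,\sj^{[r]})\to\colim_l\Tot\R\Gamma^{\log}_{\crr}(Y^{(l)}\times T^\bullet,\sj^{[r]})\leftarrow\colim_l\Tot\R\Gamma_{\crr}(Y^{(l)}\times T^\bullet,\sj^{[r]})$$
are quasi-isomorphisms modulo $p^n$, for all $r\geq0$.

Embed $X$ locally in $Z=\Spec W(k)[T_1,\dots,T_h,y_1,\dots,y_b]$ by $T_\nu\mapsto t_\nu$. Let $C$ be the filtered log de Rham complex of the divided power envelope, which computes the left term. Put $Z^{(l)}=\Spec W(k)[u_\nu^{\pm1},s_\nu^{1/p^l},y]$, with $T_\nu=u_\nu s_\nu$. It is flat over $Z$, and $Y^{(l)}=X\times_ZZ^{(l)}$, so envelopes commute with this base change.

Modulo $p^n$, the forms $ds_\nu^{1/p^l}$, $\dlog s_\nu^{1/p^l}$ and all forms of positive degree on $T$ die in the colimit. So in cosimplicial degree $j$ both of the other terms become $C_\infty\otimes\Z[\Z[1/p]^h]^{\otimes j}$, where $C_\infty=\colim_lC\otimes_{\so_Z}\so_{Z^{(l)}}$ and $\dlog u_\nu=\dlog T_\nu$. The complex $C_\infty$ is graded by $\Z[1/p]^h$, with $s_\nu$ and $u_\nu$ of opposite degrees. The totalization is the cohomology of a diagonalizable group, so it is the part of degree zero. That part is $C$.
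\end{proof}

\section{Syntomic cohomology and motivic cohomology}
Call a noetherian scheme \emph{admissible} if it is a limit, along \'etale maps, of regular flat affine $\so_K$-schemes of finite type. For such $Y$ let $\M(r)(Y)$ be Bloch's complex with coefficients in $\Z_{(p)}$, and $H_{\M}^{q,r}(Y)$ its cohomology. It satisfies localization and Nisnevich descent \cite{Le,Ge}, and commutes with such limits.

Let $H\in\mathrm{SH}(\Z)$ be Spitzweck's motivic cohomology spectrum. Let $E=\Sigma^{-2,-1}\PP^2$, the cone of the Hopf map $\eta$. As the desuspended Thom spectrum of the tautological bundle on $\PP^1$, it maps to $\MGL$ and hence to $H$. We use the following results.
\begin{itemize}
\item[(M1)] For admissible $Y$ there is an $H$-module $\omega_Y\in\mathrm{SH}(Y)$ that represents higher Chow groups, also with supports, on schemes \'etale over affine spaces over $Y$. If $\kappa:Y\to P$ is a closed immersion of codimension $e$ in a smooth scheme, then $\omega_Y=\Sigma^{2e,e}\kappa^!H_P$ (\cite[\S7]{Sp}, \cite{Le}). The fundamental class $H_Y\to\omega_Y$ \cite{DJK} is an equivalence on $Y_K$. It is also one rationally, and $\mathrm{KGL}_\Q=\bigoplus_r\Sigma^{2r,r}H_\Q$ (\cite[\S7]{Sp}, \cite[\S14]{CD}).
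\item[(M2)] $H\simeq\MGL/(a_1,a_2,\dots)$, where the $a_j$ are generators of the Lazard ring \cite[Theorem 7.2]{BH}.
\item[(M3)] Over $\Z$, the Nisnevich homotopy sheaves of the spectra $\G^{\wedge j}$, $j\in\Z$, vanish in degrees $<-1$ \cite{Dr}.
\item[(M4)] Let $B$ be henselian local and ind-smooth over $\Z$. Its motivic complex of weight $r$ lies in degrees $\leq r$. Modulo $p^n$ it is $\tau_{\leq r}\R\Gamma(B,\Z/p^n(r)_{\syn})$, compatibly with the maps to the \'etale cohomology of $B[1/p]$ \cite{Ge,BM}.
\end{itemize}

\subsection{Degrees at most the weight}
For $F\in\mathrm{SH}(\Z)$ and a ring $A$, set $LF(A)=\colim_{B\to A}F(B)_{(p)}$, where $B$ runs over smooth $\Z$-algebras. For $A$ henselian local, one may instead let $B$ run over henselian local ind-smooth algebras, since henselization is a left adjoint. Write $L(r)=L(\Sigma^{0,r}H)$; this is the lisse motivic cohomology used in \cite{Bo}. By (M1) it maps to $\M(r)$.

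For $A$ henselian local, $L(r)(A)$ lies in degrees $\leq r$, and
\begin{equation}\label{lisse}
L(r)(A)/p^n\simeq\tau_{\leq r}\R\Gamma(A,\Z/p^n(r)_{\syn}).
\end{equation}
This follows from (M4), because the right side is left Kan extended from ind-smooth algebras. Indeed, syntomic cohomology is \cite[Prop. 8.4.10]{BL}, and so is its part in degrees $>r$, which depends only on the residue field \cite[Theorem 5.2]{AMMN}.

We also need the maps
\begin{equation}\label{gen}
\M(r)(Y)/p^n\to\R\Gamma_{\eet}(Y_K,\mu_{p^n}^{\otimes r})\leftarrow\R\Gamma(Y,\Z/p^n(r)_{\syn}).
\end{equation}
Both have cones in degrees $\geq r$. For the right one this is the main theorem of \cite{BM}. For the left one, use \cite{V} on $Y_K$ and localization: by \cite{GL}, a point of characteristic $p$ and codimension $j\geq1$ contributes to cohomology with supports only in degree $r+j$.

\begin{proposition}\label{low}
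For $R$ admissible and henselian local, $L(r)(R)\simeq\tau_{\leq r}\M(r)(R)$.
\end{proposition}
\begin{proof}
If $R\supset\Q$, then $R$ is ind-smooth over $\Z$ and $L(r)(R)=\M(r)(R)$. Otherwise let $C$ be the cone of $L(r)(R)\to\M(r)(R)$. Connective $K$-theory is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}, so $C_\Q=0$ by (M1).

By (\ref{lisse}) and (\ref{gen}), both $L(r)(R)/p$ and $\M(r)(R)/p$ map to $\R\Gamma_{\eet}(R[1/p],\mu_p^{\otimes r})$ with cone in degrees $\geq r$. These maps are compatible, as both factor through the motivic cohomology of the ind-smooth ring $R[1/p]$. So $C/p$ lies in degrees $\geq r$. Since $H^{q-1}(C/p)$ surjects onto $H^q(C)[p]$, we get $H^q(C)=0$ for $q\leq r$.
\end{proof}

\subsection{Cycles that avoid the faces}
For $P$ a projective space and $A=\emptyset$, the next lemma and its inductive step are in \cite[Theorem 3.1]{ChD}. We need the rational equivalence to avoid $A$.

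\begin{lemma}\label{link}
Let $P$ be connected, regular, and projective over a regular local ring with infinite residue field. Let $A\subset P$ be closed and $m\geq2$, with $\dim P_0\leq m-1$ and $\dim A_0\leq m-2$. Let $Z\subset P$ be a closed lci subscheme of pure codimension $m$, disjoint from $A$. Then $[Z]$ vanishes in the Chow group of some closed subset containing $Z$ and disjoint from $A$.
\end{lemma}
\begin{proof}
We compute in the colimit of the Chow groups of the closed subsets disjoint from $A$. Two remarks will be used throughout. A closed set with empty closed fiber is empty. A module of sections that generates a line bundle contains a section vanishing at none of finitely many given points, because the residue field is infinite.

We induct on $\dim Z_0$, for all $(P,A,m)$ at once. The immersion $Z\to P$ is regular. So the blow-up $\pi:\tilde P\to P$ is lci, its exceptional divisor $\tilde Z$ is a $\PP^{m-1}$-bundle over $Z$, and $\dim\tilde P_0\leq\dim Z_0+m-1$. Choose a line bundle $\mathcal L$ such that $\mathcal L$ and $I_Z\otimes\mathcal L$ are globally generated. A section $s$ of $I_Z\otimes\mathcal L$ induces a section $\tilde s$ of $\pi^*\mathcal L(-\tilde Z)$, and these generate.

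Choose $s_1,\dots,s_m$ successively so that the $\tilde s_j$ form a regular sequence on $\tilde P$ and on $\tilde Z$, and so that each lowers the dimension of the zero loci in $\tilde P_0$ and in $A_0$. Put $C=V(\tilde s_1,\dots,\tilde s_{m-1})$ and $Z'=C\cap V(\tilde s_m)$. Then $C$ misses $A$, the scheme $Z'$ is lci, and $\dim Z'_0<\dim Z_0$. In $\CH(C)$,
$$c_1(\pi^*\mathcal L)\cap[C]=[Z']+[C\cap\tilde Z].$$
Embed $\tilde P$ in some $P\times\PP^b$. By induction, applied to $Z'$ and $(P\times\PP^b,A\times\PP^b,m+b)$, we get $\pi_*[Z']=0$. Next, $\pi_*[C\cap\tilde Z]=[Z]$, because $\pi^*\mathcal L(-\tilde Z)$ has degree one on the fibers of $\tilde Z$. Also $\pi_*[C]=[V(s_1,\dots,s_{m-1})]$, as these cycles of codimension $m-1$ agree outside $Z$. Therefore $[Z]$ equals the localized top Chern class $e(s_1,\dots,s_m)$.

The image of $e(s_1,\dots,s_m)$ in the Chow group of the zero locus of any $m-1$ of the sections does not depend on the remaining section. Choose sections $s'_m,\dots,s'_1$ of $\mathcal L$, in this order, so that each lowers the dimension of their common zero locus in $P_0$ and in every $A_0\cap V(s_1,\dots,s_j)$. Then all the sets $V(s_1,\dots,s_{j-1},s'_{j+1},\dots,s'_m)$ miss $A$. So we may replace $s_m,\dots,s_1$ by $s'_m,\dots,s'_1$, one at a time. Since $V(s'_1,\dots,s'_m)=\emptyset$, the class is zero.
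\end{proof}

A \emph{crossing element} of a regular local ring is a product, possibly empty, of distinct members of a regular system of parameters.

\begin{proposition}\label{faces}
Let $R$ be admissible and local, $t$ a crossing element, and $Y=\Spec R[1/t]$. Let $W\subset Y\times\triangle^d$ be integral, closed, of codimension $m>d\geq1$, and disjoint from the proper faces. Then $[W]=0$ in $\CH(W')_{(p)}$ for some closed $W'\supset W$ disjoint from the proper faces.
\end{proposition}
\begin{proof}
If the residue field is finite, pass to an infinite tower of finite \'etale local extensions of degree prime to $p$, and push forward from a finite stage. So we may assume it is infinite.

Compactify $Y\times\triangle^d$ in $\PP^d_R$. The faces $F_j=\{T_j=0\}$ and the boundary $B=\{t\sum T_j=0\}$ together have strict normal crossings. The equations of the faces are units on $W$. So, for $e\gg0$, the divisor $G=\sum F_j-eB$ restricts to the negative of an effective divisor on the closure of $W$.

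Blow up $F_0\cap B'$, where $B'$ is a component of $G$ that meets $F_0$ and has coefficient $b<0$. Replace $G$ by its pullback and the faces by their strict transforms. Now $F_0$ misses $B'$, and the exceptional divisor, counted as one component, has coefficient $b+1\leq0$. So after finitely many steps $F_0$ misses the negative part of $G$. Do the same for $F_1,\dots,F_d$. We get a regular projective $R$-scheme $P\supset Y\times\triangle^d$, on which the positive part of $G$ is $A=\sum F_j$ and is disjoint from the negative part. Hence the closure $\overline W\subset P$ misses $A$.

Write $F_J=\bigcap_{j\in J}F_j$, with $F_\emptyset$ the whole space. Initially $\dim(F_J)_0\leq d-|J|$. Blowing up $F_j\cap B'$ preserves these bounds. If $j\in J$, then $F_J$ is unchanged. If $j\notin J$, then $F_J$ changes only over $F_{J\cup\{j\}}$, with fibers of dimension at most one. Thus $\dim P_0\leq m-1$ and $\dim A_0\leq m-2$.

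By Theorem \ref{lci}, applied at a finite stage, there is a projective birational map $Z\to\overline W$ with $Z$ lci. Embed $Z$ in some $P\times\PP^b$ and apply Lemma \ref{link}. Then push forward to $P$ and restrict to $Y\times\triangle^d$.
\end{proof}

\subsection{Degrees above the weight}
The following lemma is proved by Lindel's method \cite{Li}.

\begin{lemma}\label{BQ}
Let $A_1$ be a regular domain of finite dimension and $A$ a smooth $A_1$-algebra. Every finite projective $A[u]$-module $P$ of rank $>\dim A_1$ is extended from $A$.
\end{lemma}
\begin{proof}
Over a polynomial ring on a regular ring, projective modules are stably extended. They are extended if their rank exceeds the dimension of the coefficient ring \cite[Theorem 1.1]{Sw}.

This implies the claim for a local ring $B$ of $A_1[x_1,\dots,x_b]$. Indeed, write the module as the image of an idempotent matrix $e(u)$ with $e(0)$ diagonal. For a suitable $s\in B^\times$, the matrix $e(su)$ is defined over $A_1[x,u]$, and $u\mapsto su$ is an automorphism of $B[u]$.

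In general, by Quillen patching we may replace $A$ by one of its local rings, and we induct on $\dim A$. At a generic point of a fiber, $\dim A\leq\dim A_1$ and the first paragraph applies. At any other point, Gabber's presentation lemma for the fiber (see \cite[Theorem 2.1]{BK}) gives \'etale coordinates that generate the residue field. So $A$ is an \'etale neighborhood of a ring $B$ as above. Write $A=(B[y]/f)_{(\mathfrak m,y)}$ with $h=f(0)\in\mathfrak m$ and $f'(0)$ a unit. Then $A/h=B/h$. By induction and Quillen patching, $P[1/h]$ is extended, hence free. Gluing $P$ to a free module over $B[1/h][u]$ descends it to $B[u]$, where it is free.
\end{proof}

\begin{proposition}\label{stiefel}
Let $Y=\Spec R[1/t]$ be as in Proposition \ref{faces}. For $q>r$, the map $E^{q,r}(Y)\to H^{q,r}_{\M}(Y)$ is zero.
\end{proposition}
\begin{proof}
\emph{(1) A Stiefel variety.} Let $m$ be even. Let $\mathbf M$ be the space of $(m+1)\times2$ matrices, $\Sigma$ the locus of rank $\leq1$, and $V=\mathbf M\setminus\Sigma$. Then $\Sigma$ has codimension $m$, and $[\Sigma]\in H^{2m,m}(\mathbf M/V)=\tilde H^{2m-1,m}(V)$.

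Let $J_m\simeq\PP^m$ be the affine scheme of idempotent matrices of size $m+1$ and rank one. Sending $(z,e)$ to the last two columns of $1+(z-1)e$ defines a pointed map
$$\lambda:K_m=\G\wedge(J_m/J_{m-2})\to V.$$
By homotopy purity, $J_m/J_{m-2}$ is the Thom space of $\so(1)^{m-1}$ on $\PP^1$. Replacing a line summand by its dual does not change a Thom space, and $\so(1)\oplus\so(-1)$ is trivial on $J_1$. So $K_m\simeq S^{2m-3,m-1}\wedge\PP^2$, and $\Sigma^\infty K_m=\Sigma^{2m-1,m}E$.

Over $\Z$, the group $\tilde H^{2m-1,m}(K_m)$ is $\Z$, generated by the map $E\to H$. The class $\lambda^*[\Sigma]$ is a generator. This can be checked on complex points. There $[\Sigma]$ generates $H^{2m-1}(V(\mathbf C),\Z)$, and $\lambda$ is the classical inclusion of the two bottom cells \cite{Ja}.

\emph{(2) A polynomial representative.} Take a class in $E^{q,r}(Y)$, with image $x\in H_{\M}^{q,r}(Y)$. By compactness, for all large even $m$ it comes from a map $S^{d-1}\wedge\G^{\wedge b}\to K_m$ of pointed motivic spaces over $Y$. Here $b=m-r$ and $d=m-(q-r)<m$. Compose with $\lambda$ and restrict to $U=Y\times\G^b$.

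The scheme $V$ is the quotient of $\mathrm{GL}_{m+1}$ by an extension of $\mathrm{GL}_{m-1}$ by a vector group. Take $m-1>\dim Y$. By Lemma \ref{BQ}, torsors under both groups are $\A^1$-invariant on smooth affine $Y$-schemes. By \cite[Theorem 2.4.2]{AHW}, the simplicial set $\Sing V(U)=V(U\times\triangle^\bullet)$ then computes motivic maps from $U$ to $V$. By Lemma \ref{BQ} again, its base component lies in the orbit of the base point under the simplicial group $\Sing\mathrm{GL}_{m+1}(U)$. So that component is a Kan complex.

Our map is therefore represented by a morphism $\partial\Delta[d]\to\Sing V(U)$. As $\Sing\mathbf M(U)$ is a contractible Kan complex, this extends to a morphism $\phi:U\times\triangle^d\to\mathbf M$. The closed set $W=\phi^{-1}(\Sigma)$ misses the proper faces. By (1), the map
$$\CH^m_W(U\times\triangle^d)=\omega^{2m,m}_W(U\times\triangle^d)\to\omega^{2m,m}(U\times\triangle^d/U\times\partial\triangle^d)\to H_{\M}^{q+b,r+b}(U)$$
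sends $\phi^*[\Sigma]$ to $\pm x\cup\{z_1,\dots,z_b\}$, where the $z_j$ are the coordinates of $\G^b$.

\emph{(3) Residues.} Let $R'$ be the local ring of $R[z]$ at $(\mathfrak m,z)$. Apply Proposition \ref{faces} to $R'$, the crossing element $tz_1\cdots z_b$, and the components of a cycle representing $\phi^*[\Sigma]$. We find that $x\cup\{z_1,\dots,z_b\}$ vanishes on $U\cap O$, for an open neighborhood $O$ of the zero section of $\A^b_R$. The iterated residue along $z_b=0,\dots,z_1=0$ is defined on $U\cap O$ and sends this class to $\pm x$. So $x=0$.
\end{proof}

\begin{theorem}\label{van}
Let $R$ be admissible and henselian local, and let $t$ be a crossing element. Then $H^{q,r}_{\M}(R[1/t])=0$ for $q>r$.
\end{theorem}
\begin{proof}
\emph{(1) The cone of $E\to H$.} Let $\mathcal C_j\subset\mathrm{SH}(\Z)$ be generated under colimits and extensions by the $S^j\wedge\G^{\wedge l}$, $l\in\Z$. We claim that the cone $Q$ of $E\to H$ lies in $\mathcal C_2$.

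The Grassmannian $\mathrm{Gr}(u,u+v)$ contains $\mathrm{Gr}(u,u+v-1)$ and $\mathrm{Gr}(u-1,u+v-1)$. The complement of either is a vector bundle over the other. So the quotient by the first is a Thom space of rank $v$ over the second, and the quotient by the second is one of rank $u$ over the first. By induction, Thom spectra of rank $j$ over Grassmannians lie in $\mathcal C_j$. Starting from $u=v=1$, we get $\MGL\in\mathcal C_0$ and $\MGL/E\in\mathcal C_2$. Killing $a_j$ has cofiber in $\mathcal C_{j+1}$, so the claim follows from (M2).

\emph{(2) From stalks to $Y=\Spec R[1/t]$.} Suppose that the Nisnevich stalks of $\M(r)$ on $Y$ lie in degrees $\leq r$, for all $r$. We show that $\M(r)(Y)$ does too.

Let $\Gamma(F)$ be the spectrum of global sections of the sheafification of $LF$ on $Y_{\Nis}$. This functor preserves colimits and maps naturally to $F(Y)_{(p)}$. By Proposition \ref{low} and the hypothesis, $\pi_s\Gamma(H\wedge\G^{\wedge r})=H_{\M}^{r-s,r}(Y)$. Write $F\geq s$ if $\Gamma(F\wedge\G^{\wedge l})$ is $s$-connective for all $l\in\Z$. By (M3) and the bound on Nisnevich cohomological dimension, $E\geq-1-\dim Y$.

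Suppose that $E\geq s$. By (1), $Q/\eta=Q\wedge E\geq s+2$, and hence $Q/\eta^3\geq s+2$. Now $\eta$ is zero on $H$ and $\eta^2$ is zero on $E$, so $\eta^3$ is zero on $Q$. Thus $Q$ is a retract of $Q/\eta^3$, and $Q\geq s+2$. It follows that $H\geq s$ and that
$$\pi_s\Gamma(E\wedge\G^{\wedge r})\xrightarrow{\sim}H_{\M}^{r-s,r}(Y).$$
This isomorphism factors through $E^{r-s,r}(Y)_{(p)}$. If $s<0$, it is zero by Proposition \ref{stiefel}, so $E\geq s+1$. Repeating, we reach $E\geq0$ and hence $H\geq0$, as required.

\emph{(3) Induction.} By (2), it suffices to treat $R$ itself. We induct on $\dim R$, and we may assume that the residue characteristic is $p$. Choose a regular parameter $t$, not dividing $p$ if $\dim R\geq2$. Then $R/t$ is a field or is admissible. By induction and (2), the vanishing holds for $R/t$ and for $R[1/t]$. By localization, it remains to show that
$$\partial:H_{\M}^{r,r}(R[1/t])\to H_{\M}^{r-1,r-1}(R/t)$$
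is surjective. The target is generated by classes pulled back along maps $B\to R/t$ with $B$ smooth over $\Z$. For a field these are the symbols; otherwise use Proposition \ref{low}. Such a map lifts to the henselian ring $R$. If $\tilde x$ is the resulting lift of a class $x$, then $\partial(\{t\}\cup\tilde x)=\pm x$.
\end{proof}

\subsection{Cycle class maps}
\begin{theorem}\label{prism}
For $X$ and $D$ as in Theorem \ref{main}, there is a natural quasi-isomorphism
$$\R j'_*\Z/p^n(r)_{\M}\simeq\tau_{\leq r}\R\varepsilon_*\Z/p^n(r)_{\syn}^{\log},$$
compatible with the \'etale cycle class map.
\end{theorem}
\begin{proof}
First let $D=\emptyset$, and put $\mathcal B=\tau_{\leq r}\R\varepsilon_*\Z/p^n(r)_{\syn}$. By Theorem \ref{van}, both $\Z/p^n(r)_{\M}$ and $\mathcal B$ lie in degrees $\leq r$. By (\ref{gen}), both map to the direct image of $\mu_{p^n}^{\otimes r}$ from $X_{K,\eet}$ with cone in degrees $\geq r$. Their images on $\sh^r$ agree on stalks, by Proposition \ref{low}, Theorem \ref{van} and (\ref{lisse}). So each of these maps lifts uniquely through the other. This proves (\ref{BL}). By uniqueness, (\ref{BL}) commutes with flat pullback.

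In general, form $\mathcal B^{\log}$ using Nisnevich cohomology, and consider
$$\R j'_*\mathcal B\leftarrow\mathcal B^{\log}\to\R\varepsilon_*\Z/p^n(r)^{\log}_{\syn}.$$
The right map has cone in degrees $>r$. By (\ref{BL}), the fiber of the left map is, in cosimplicial degree $j$, the colimit over $l$ of the cycle complexes modulo $p^n$ of the divisors $\{\prod x_\nu=0\}\subset Y^{(l)}\times T^j$. A cycle contained in $\{x_\nu=0\}$ pulls back to $Y^{(l+1)}\times T^j$ with all multiplicities divisible by $p$. So the colimit is zero, and the left map is a quasi-isomorphism. Finally, $\R j'_*\mathcal B=\R j'_*\Z/p^n(r)_{\M}$ lies in degrees $\leq r$ by Theorem \ref{van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply $\tau_{\leq r}\R\varepsilon_*(-)^{\log}$ to (\ref{two}), and use Proposition \ref{log} and Theorem \ref{prism}. Let $\cl_r^{\syn}$ and $g_r$ be the maps induced by $\gamma$ and $\delta$. We have $\alpha_r\gamma=c_r^{-1}\rho\circ p^rc_r$. This is $p^r$ times the composite of $\rho$ with the natural map $\mu_{p^n}^{\otimes r}\to\Z/p^n(r)'$.

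(2) Let $X=\G^r$, and let $f:\Z/p^n(r)_{\M}\to\se'_n(r)_{\Nis}$ be any morphism. By adjunction, the endomorphisms of $\tau_{\leq r}\R\varepsilon_*\mu_{p^n}^{\otimes r}$ on $X_K$ are those of $\mu_{p^n}^{\otimes r}$. So on $X_K$ the map $g_rf$ is a scalar $\lambda\in\Z/p^n$. Let $\sigma\in H^r_{\M}(X,\Z/p^n(r))$ be the symbol of the coordinates $x_1,\dots,x_r$. Restriction to $X_K$ is injective in degree $r$ by (\ref{gen}), so $g_rf(\sigma)=\lambda\sigma$. Hence
$$p^rc_r\,f(\sigma)=\lambda\,\cl_r^{\syn}(\sigma).$$
Map this equation to the de Rham cohomology of $X$ over $\so_K/p^n$. By (S2), $\cl_r^{\syn}(\sigma)$ goes to $\pm\dlog x_1\wedge\dots\wedge\dlog x_r$. Taking residues gives $\lambda\in p^N(\so_K/p^n)$, so $p^N$ divides $\lambda$. On $X_K$ the map $g_r$ is an isomorphism, and $\sh^0$ has a stalk $\Z/p^n$. The kernel of $f$ on this stalk contains an element of order $p^N$.

Now let $X=\Spec\so_K$. We have $A_{\crr}(\so_{\mathbf C_p})/p^n=\colim_KH^0(\so_K,\sa/p^n)$, over the finite extensions $K$ of $\Q_p$. Take $K\supset\mu_{p^n}$ so large that $t^r/c_r$ comes from $\tau\in H^0(\so_K,\sa/p^n)$. Choose $\theta\in W(k)$ of trace $1$, and $\theta'\in W(\bar k)$ with $\theta'-\varphi\theta'=\theta$. Let $z\in H^1(X,\sss'_n(r))$ be the boundary of $\theta\tau$.

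By (\ref{gd}), $\delta z$ is the boundary of the same element in $\mathcal P(r)/p^n$. Over $\so_{\mathbf C_p}$ that element has the preimage $\theta't^r/c_r$. So the image of $\delta z$ in Galois cohomology is the unramified character $s\mapsto(s\theta'-\theta')t^r/c_r$, which has order $p^n$. If $p^{N-1}z=\gamma w$, then $p^{N-1}\delta z=p^rc_rw$, and hence $p^{n-1}\delta z=0$. This is a contradiction. So $p^{N-1}$ does not kill the cokernel of $i^*\cl_r^{\syn}$ on $\sh^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a log-blow-up $\pi:\tilde X\to X$ with $\tilde X$ as in Theorem \ref{main} (\cite[10.4]{Ka}, \cite{Ni}). Then $\tilde X_{\tr}=X_{\tr}$. We claim that $\R\pi_*\sss'_n(r)_{\tilde X}=\sss'_n(r)_X$.

Locally, $\pi$ is the pullback of a toric resolution $\tilde Z\to Z=\Spec W(k)[P][y_1,\dots,y_b]$ along an exact closed immersion $X\subset Z$. By \cite[4.2]{Ka}, $X$ is cut out by a regular sequence $f$. It stays regular on $\tilde Z$, since $\tilde X$ has the same codimension. Both $X$ and $\tilde X$ are flat over $\Z_p$. So on both $Z$ and $\tilde Z$, the $j$-th filtration step of the divided power envelope is $\so\otimes^{\mathbf L}_{\Z[f]}(f)^{[j]}/p^n$. Log differentials pull back to log differentials, and $\R\pi_*\so_{\tilde Z}=\so_Z$ \cite[11.3]{Ka}. The claim follows from the projection formula.

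By proper base change, $\R\pi_*\se'_n(r)_{\tilde X}=\se'_n(r)_X$. Now (1) follows from Theorem \ref{main} for $\tilde X$, since $\tau_{\leq r}$ does not change cohomology in degrees $\leq r$. For proper $X$ use proper base change once more. For (2), apply the same argument to $g_r$ on schemes \'etale over $X$, and sheafify. When $X_{\tr}\subset X_K$, the map $g_r$ is the period map in degrees $\leq r$, by \cite{V}.
\end{proof}

\appendix
\section{Complete intersection models}
\begin{theorem}\label{lci}
Every integral quasi-projective $\so_K$-scheme $Z$ receives a projective birational morphism from an integral lci scheme.
\end{theorem}
The proof combines MacLane's expansions in key polynomials with a closure under Euclidean division, as in the Cohen--H\"ormander elimination method.

Let $L$ be a finitely generated field over $K$ or $k$. A \emph{model} of $L$ is an integral projective lci $\so_K$-scheme $Y$ with function field $L$, together with finitely many effective Cartier divisors $D_j$. We require that, at each point, the equations of the $D_j$ through that point form a regular sequence. An element of $L^\times$ is \emph{monomial} if its Cartier divisor has the form $\sum b_jD_j$.

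Blowing up some $D_j\cap D_l$ gives a new model. Its divisors are the exceptional divisor $D'$, the divisors $D_j-D'$ and $D_l-D'$, and the pullbacks of the others. This is checked on the charts $A[v]/(x_l-vx_j)$, where $x_j,x_l$ are the two equations. Monomials stay monomial.

By such blow-ups we can arrange that, for a given monomial $f$, either $f$ or $f^{-1}$ is regular at each point (cf.\ \cite{Go}). Indeed, among the pairs with $b_j>0>b_l$ and $D_j\cap D_l\neq\emptyset$, blow up one with $b_j-b_l$ maximal. This separates the pair. The new divisor has coefficient $b_j+b_l$, and all pairs involving it have a smaller difference. So the process stops. In particular, any finite set of monomials can be made totally ordered by divisibility at every point.

It thus suffices to prove the next proposition. Applied to the ratios of the nonzero homogeneous coordinates of $Z$, it gives a model that maps to the projective closure of $Z$.

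\begin{proposition}
For every finite set $\Phi\subset L^\times$, there is a model of $L$ on which all elements of $\Phi$ are monomial.
\end{proposition}
\begin{proof}
This is clear for $L=K$ and $L=k$. We show that it passes from a field $L_1$ to a simple extension $L$.

\emph{(1) Transcendental extensions: the set-up.} Let $L=L_1(x)$. For monic polynomials $F,G$ with $\deg G\geq1$, write $F=\sum_jR_jG^j$ with $\deg R_j<\deg G$, and call the nonzero $R_j$ the digits of $F$ in base $G$. Choose a finite set $\mathcal F$ of monic irreducible polynomials that contains $x$ and the factors of the elements of $\Phi$, with the following property. For $F,G\in\mathcal F$ with $\deg G\leq\deg F$, the monic irreducible factors of the digits lie in $\mathcal F$. Such a set exists, by descending induction on $\deg G$. List it as $F_1=x,F_2,\dots$, by nondecreasing degree.

Choose a model $B$ of $L_1$ on which the following are monomial: the nonzero coefficients of the $F_s$, and the leading coefficients of all these digits and of the elements of $\Phi$. Let $\Lambda_s$ be the group generated by $L_1^\times$ and $F_1,\dots,F_s$. We construct models $Y_s$ over $B$ such that:
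\begin{itemize}
\item[(a)] $F_1,\dots,F_s$ and the monomials of $B$ are monomial;
\item[(b)] the divisors have local equations in $\Lambda_s$, and every local ring is a localization of a subring generated by elements of $\Lambda_s$.
\end{itemize}
Our blow-ups preserve both conditions. Start with $Y_1=B\times\PP^1$, adding the divisors $0$ and $\infty$.

Given $Y_s$, let $F=F_{s+1}$. For $G\in\{F_1,\dots,F_s\}$, the nonzero terms $R_jG^j$ in the expansion of $F$ are monomials in $\Lambda_s$. Blow up so that all these terms, for all $G$, are totally ordered by divisibility at every point. At a given point let $m_G$ be the smallest term in base $G$, and let $m$ be the largest of the $m_G$. Then $f=F/m$ is regular. The local divisors of $m$ glue to a combination of the $D_j$, whose coefficients are the corresponding maxima of minima. So the functions $f$ define an effective Cartier divisor $D_F$. We obtain $Y_{s+1}$ by adding $D_F$ to the divisors. As the scheme is Cohen--Macaulay, this is a model provided that $f$ is a unit at every generic point $y$ of an intersection of the old divisors.

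\emph{(2) $f$ is a unit at $y$.} Choose a valuation $w$ of $\overline L_1(x)$ dominating $\so_y$. Among the roots of $F_1,\dots,F_s$, choose $\beta$ with $\varrho=w(x-\beta)$ maximal. Define the Gauss valuation
$$w'\Big(\sum b_j(x-\beta)^j\Big)=\min_j\,(w(b_j)+j\varrho).$$
Then $w'\leq w$ on polynomials. For every root $\beta'$ of $F_1\cdots F_s$, maximality of $\varrho$ gives $w(x-\beta')=\min(\varrho,w(\beta-\beta'))=w'(x-\beta')$. So $w'=w$ on $\Lambda_s$, and $w'\leq w$ on the ring generated by $\Lambda_s$.

Write $\so_y=A_{\mathfrak p}$ as in (b). Then $0\leq w'\leq w$ on $A$, so $w'\geq0$ on $\so_y$. Moreover $w'>0$ on the equations of the divisors through $y$, and these generate an ideal primary to the maximal ideal. So $w'$ dominates $\so_y$.

For a nonzero polynomial $P$, let $\deg'P$ be the largest index attaining the minimum in $w'(P)$. It is additive on products. Let $G\in\{F_1,\dots,F_s\}$ have least degree among those with $\deg'G>0$; the polynomial with root $\beta$ is one of those. The factors of the digits $R_j$ have smaller degree, so $\deg'R_j=0$. The terms $R_jG^j$ therefore have distinct $\deg'$, and no cancellation occurs in their sum. Thus
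$$w'(F)=\min_jw'(R_jG^j)=w'(m_G)\leq w'(m).$$
So $w'(f)\leq0$, and $f$ is a unit at $y$.

\emph{(3) Algebraic extensions.} Let $L=L_1[x]/(F)$, with $F$ monic of degree $\geq2$. Lift $\Phi$ to polynomials of degree $<\deg F$, and run (1) with $F$ as the last member of $\mathcal F$. The final divisor $D_F$ is lci, and the other divisors cut out regular sequences on it.

Let $B^\circ$ be the complement of the divisors of $B$. Away from the other divisors, $D_F$ is an open subscheme of $\{F=0\}\subset B^\circ\times\A^1$, and it is nonempty by (b). The scheme $\{F=0\}$ is finite and flat over $B^\circ$ with generic fiber $\Spec L$, so it is integral. Hence $D_F$ is integral with function field $L$. With the restrictions of the other divisors, it is the required model.
\end{proof}

\end{document}
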